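# Rigidity and Exact Roughening Exponents of Curvature-Driven Growth With a Variable Interface Window

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze rigorously a closed front that is driven outward and has negative surface tension. For this model, Chen, Nagamine, Yamaguchi and Yoshikawa reported a new class of anomalous roughening from simulations. We keep the full nonlinear equation and allow overhangs. For bounded noise, we prove a bound on the concavities of the front that is independent of its initial shape. When the forcing is uniform along the front, the bound implies that every front existing for all time is convex. For such fronts, dynamic scaling with $0<\beta<1$ and bounded kurtosis forces $z=2/(1+\beta)$, $\alpha=2\beta/(1+\beta)$ and $\alpha_{loc}=1$. Conversely, every $\beta\in(0,1)$ is attained by exact solutions with spectral exponent $\alpha_s=3/2$ and an explicit height distribution. The admissible exponents thus form one line, which is the same for every negative surface tension.

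## Introduction

Deposits, bacterial colonies and tumors often spread as discs, so their edges lengthen while they roughen. Roughening is usually described by a width $W\sim t^\beta$, a correlation length $\xi\sim t^{1/z}$ and a roughness exponent $\alpha=\beta z$ [1, 2]. Anomalous roughening requires two further exponents, the local exponent $\alpha_{loc}$ and the spectral exponent $\alpha_s$ [3]. Chen *et al.* [4] simulated a disc whose edge has negative surface tension. They estimated $\beta\approx0.5$, $\alpha\approx1.1$, $\alpha_s\approx1.03$ and $\alpha_{loc}\approx0.5$, and found that the global exponents changed with the tension. Other work on growing windows includes exact solutions of linear equations [5] and simulations in the Kardar-Parisi-Zhang (KPZ) class [6, 7]. Those studies concern stabilizing relaxation, and we know of no rigorous determination of exponents for the model of Ref. [4].

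Reversing time turns that model into curve shortening with an inward force. A front that grows forever becomes what geometers call an ancient solution. Without the force, closed convex ancient solutions are classified [8], but closed embedded ancient solutions need not be convex [9, 10]. Comparison of chords with arcs was introduced for curve shortening by Huisken [11] and refined by Andrews and Bryan [12]. It has also been applied to forced flows [13, 14]. In particular, Dittberner [13] treats a uniform outward force, with a restriction on the turning of the initial curve and constants depending on that curve.

In this article, we apply the chord-arc method to exterior chords only. This gives an estimate that needs no information on the initial curve and tolerates bounded noise (Theorem 1). For uniform forcing it shows that all closed embedded ancient solutions are convex (Theorem 2), in contrast with the unforced flow. We then derive the constraints on the exponents (Theorem 3) and construct solutions that realize the whole admissible line (Theorem 4).

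## Theoretical model

Let $K_t$ be a plane domain bounded by a simple closed curve $X(\sigma,t)$, oriented counterclockwise. Let $n$ be the outward normal, $s$ the arc length, and $\kappa$ the curvature, positive on a circle. The growth law is

$$n\cdot\partial_tX=f+\gamma\kappa,\qquad\gamma>0, \tag{1}$$

where $-\gamma$ is the surface tension. The normal component of Eqs. (6) and (7) of Ref. [4] has this form, with

$$f=\bar\upsilon+\tfrac{\lambda}{2}\left(n_y^2|n_x|+n_x^2|n_y|\right)+\eta .$$

The noise $\eta$ used there is bounded, $|\eta|\le0.01$.

We allow any $f=v(t)+\zeta(\sigma,t)$ with $v\ge v_0>0$ and $|\zeta|\le\varepsilon v_0$, where $0\le\varepsilon<1$. Measuring length in units of $\gamma/v_0$ and time in units of $\gamma/v_0^2$ gives

$$V:=n\cdot\partial_tX=v(t)+\zeta+\kappa,\qquad v\ge1,\quad|\zeta|\le\varepsilon. \tag{2}$$

A *solution* is a family of regular embedded closed curves satisfying Eq. (2), with $X$, $X_\sigma$, $X_{\sigma\sigma}$ and $X_t$ continuous. It is *global* if it exists for all $t\ge t_0$. We do not continue a front through self-contact by a merging rule.

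The forcing is *uniform* if $\zeta=0$ and $v$ is smooth and bounded. This allows a noise $\eta(t)$ that depends on time alone.

A *bay* is a bounded piece of the exterior of $K_t$ cut off by a segment whose ends lie on the front and whose interior lies outside $K_t$. The segment is the *mouth*, of length $d$. The arc bounding the bay is the *shore*, of length $\ell>d$. The domain is convex exactly when it has no bay.

For a convex front, we use polar coordinates $r(\varphi,t)$ about a fixed interior point. Bars and norms $\|\cdot\|_j$ refer to the measure $d\varphi/2\pi$. The width and the height-difference function are

$$h=r-\bar r,\qquad W(t)=\|h\|_2,\qquad G(l,t)=\|r(\cdot+l/\bar r,t)-r(\cdot,t)\|_2 .$$

With the slope $q=r_\varphi/r$ and $\zeta=0$, Eq. (2) becomes

$$r_t=v\sqrt{1+q^2}+\frac{1-\partial_\varphi\arctan q}{r}. \tag{3}$$

The last term equals $\kappa\sqrt{1+q^2}$.

Below, $c$ and $C$ are positive constants independent of $t$ and $l$. The notation $A\asymp B$ means $cB\le A\le CB$ for large $t$.

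## Analytical Results and Discussion

We begin with the shape of the front, and then turn to its global and local roughness.

**Theorem 1.** *Suppose that a solution of Eq. (2) exists on $[t,t+T]$. Put $\delta=(\varepsilon^2+4/T)^{1/2}$, and let $\vartheta\in(0,\pi/2)$ solve $(1-\varepsilon)\tan\vartheta-\vartheta=\delta$. Then every bay at time $t$ satisfies*

$$d\ \ge\ \frac{4\cos\vartheta}{\delta}\left(1-e^{-\delta\ell/4}\right). \tag{4}$$

*Proof.* Let $\tau\in[0,T]$ be time measured backward from $t+T$, so that $n\cdot\partial_\tau X=-V$. Put

$$a=\cos\vartheta,\qquad b=\delta/4,\qquad\psi(\ell,\tau)=\frac{a\tau}{T}\,\frac{1-e^{-b\ell}}{b}.$$

Primes denote derivatives in $\ell$. We have

$$0\le\psi'\le a<1,\qquad\psi''\ge-ab,\qquad\ell\psi'\le a/b,\qquad\psi_\tau<a/(bT). \tag{5}$$

*Step 1: first contact.* Let $\sigma$ range over the real line, with $X$ periodic. For $\sigma_1\ne\sigma_2$, let $\ell$ be the length of the arc between these parameters, which may wind several times. Let $D$ be the least length of a path in the closed exterior of $K$ that has the same ends and is homotopic there to this arc. A shortest path exists by the Arzelà-Ascoli theorem. For the shore of a bay, $D=d$. It therefore suffices to prove that $Z=D-\psi(\ell,\tau)$ is positive.

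Fronts at nearby times are related by bi-Lipschitz maps of the plane with constants close to one, so $D$ is continuous. It is positive and invariant under a common shift of $\sigma_1,\sigma_2$ by a period.

Uniformly in $\tau$, we have $D/\ell\to1$ as $\ell\to0$. We also have $D\to\infty$ as $\ell\to\infty$, because the path must then wind many times around a disc in $K$. Since $\psi\le a\ell$ and $\psi$ is bounded, $Z>0$ for all small and all large $\ell$. Moreover, $Z>0$ at $\tau=0$.

If the claim fails, compactness gives a first time $\tau>0$ and a pair $\sigma_1<\sigma_2$ at which $Z=0$. At that time $Z\ge0$ for all pairs. Subscripts $1$ and $2$ will denote values at the two ends.

*Step 2: the shortest path is a transversal segment.* Suppose that the path meets the front at an intermediate point. Choose the parameter $\sigma_3$ of this point so that the first piece is homotopic to the arc from $\sigma_1$ to $\sigma_3$. Both pieces are shortest paths of positive length, so $\sigma_3\ne\sigma_1,\sigma_2$. Since $\psi$ is increasing, strictly concave and zero at $\ell=0$,

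$$D_{12}=D_{13}+D_{32}\ge\psi(\ell_{13})+\psi(\ell_{32})>\psi(\ell_{13}+\ell_{32})\ge\psi(\ell_{12}).$$

This contradicts $Z=0$. Hence the path is straight. It is the mouth of a bay whose shore is the given arc.

Suppose next that the mouth is tangent to the front at one end. Slide that end a distance $y$ along the front in the direction of the mouth. The new point joins the old mouth by an exterior normal segment of length $o(y)$. Thus $D$ falls by at least $y-o(y)$, while $\psi$ changes by at most $ay$. This makes $Z$ negative, which is impossible.

Both ends are therefore transversal, and $D=|X_2-X_1|$ for nearby pairs and times.

*Step 3: spatial variations.* Let $\omega=(X_2-X_1)/D$, and let $e_1,e_2$ be the unit tangents. Write $\psi'=\cos\theta$, so that $\vartheta\le\theta<\pi/2$. The first derivatives of $Z$ vanish, and the mouth lies outside $K$. These two facts give

$$\omega\cdot e_1=\omega\cdot e_2=\cos\theta,\qquad\omega\cdot n_1=-\omega\cdot n_2=\sin\theta .$$

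The bay has interior angle $\theta$ at both corners. The theorem of turning tangents then gives

$$\int_{\rm shore}\kappa\,ds=-2\theta. \tag{6}$$

Now lengthen the shore at both ends at unit speed. The vector $X_2-X_1$ has first derivative $e_1+e_2$, which is parallel to $\omega$. Its second derivative is $\kappa_1n_1-\kappa_2n_2$. Since $Z$ is at a minimum,

$$(\kappa_1+\kappa_2)\sin\theta\ge4\psi''. \tag{7}$$

*Step 4: the time derivative.* Tangential velocities do not contribute to $Z_\tau$, because the first spatial derivatives vanish. For the normal motion, Eqs. (6) and (7) and the inequality $\kappa^2+\zeta\kappa\ge-\varepsilon^2/4$ give

$$D_\tau=(V_1+V_2)\sin\theta\ge2(v-\varepsilon)\sin\theta+4\psi'',$$

$$\ell_\tau=-\int_{\rm shore}\kappa V\,ds\le2v\theta+\varepsilon^2\ell/4 .$$

Since $v\ge1$ and $\sin\theta>\theta\cos\theta$, it follows that

$$Z_\tau\ge F(\theta)+4\psi''-\frac{\varepsilon^2\ell\psi'}4-\psi_\tau,\qquad F(\theta)=2\left[(1-\varepsilon)\sin\theta-\theta\cos\theta\right].$$

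We have $F(0)=0$ and $F(\vartheta)=2a\delta>0$. On $(0,\pi/2)$, the derivative $F'=2(\theta\sin\theta-\varepsilon\cos\theta)$ is increasing. Hence $F$ increases on $[\vartheta,\pi/2]$, and $F(\theta)\ge2a\delta$. By Eq. (5),

$$Z_\tau>2a\delta-4ab-\frac ab\left(\frac{\varepsilon^2}4+\frac1T\right)=2a\delta-a\delta-a\delta=0 .$$

At a first contact $Z_\tau\le0$, so this is a contradiction. ∎

Theorem 1 covers the full forcing of Ref. [4]. For $\bar\upsilon=1$, $\lambda=2$ and $|\eta|\le0.01$, we have $0.99\le f\le1.72$, so we may take $v=v_0=1.355$ and $\varepsilon=0.27$. As $T\to\infty$, we get $\vartheta<1.08$, and Eq. (4) gives $d\ge6.9(1-e^{-\ell/15})$. On a global solution, every bay with $d\le3$ therefore has $\ell<3d$. A front with narrow, deep fjords cannot remain a solution forever, whatever the realization of the noise.

Uniform forcing removes the bays altogether.

**Theorem 2.** *Let $\zeta=0$. If a front has a bay with $d=(1-\mu)\ell$, its remaining lifetime is at most*

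$$\max\left\{36\mu^{-3},\ \ell^2/(4\mu^2)\right\}.$$

*In particular, every global solution is convex at all times.*

*Proof.* Here $\delta=2/\sqrt T$ and $\vartheta^3/3\le\tan\vartheta-\vartheta=\delta$. Using $\cos\vartheta\ge1-\vartheta^2/2$ and $(1-e^{-y})/y\ge1-y/2$ in Eq. (4), we find

$$\mu\le\tfrac12(3\delta)^{2/3}+\delta\ell/8 .$$

One of the two terms is at least $\mu/2$. The two cases give the two bounds on $T$. ∎

Convexity in turn restricts the roughness.

**Theorem 3.** *Consider a global solution with uniform forcing and $W\asymp t^\beta$, where $0<\beta<1$. Put $\xi=t^{(1+\beta)/2}$.*

*(a) For large $t$ and all $l>0$, we have $G(l,t)\le CWl/\xi$.*

*(b) Suppose also that the kurtosis is bounded, that is, $\|h\|_4\le CW$. Then there is $A>1$ such that every interval $[t_1,At_1]$ with $t_1$ large contains a time $t$ at which $G(l,t)\ge cWl/\xi$ for all $l\le c\xi$.*

*Proof. Step 1: the front becomes round.* By Theorem 2, $\kappa\ge0$. Equation (3) then gives $r_t\ge1$, so $r_{\min}\ge t-C$.

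Fix $\chi>0$ and suppose that $r_{\max}\ge(1+3\chi)r_{\min}$. The domain contains the convex hull of its farthest point and the centered disc of radius $r_{\min}$. Hence $r\ge(1+2\chi)r_{\min}$ on an angular interval whose length depends only on $\chi$. The tangent line at the nearest point shows that $r\le(1+\chi)r_{\min}$ on another such interval. Thus $W\ge c(\chi)r_{\min}$, which is false for large $t$. We conclude that $r_{\max}/r_{\min}\to1$.

Every tangent line is at distance $r/\sqrt{1+q^2}\ge r_{\min}$ from the origin, so $q\to0$ uniformly. The last term of Eq. (3) is nonnegative and its numerator has mean one. Averaging Eq. (3) therefore shows that $\bar r_t$ is bounded, and $r\asymp t$ uniformly. Finally, $\kappa\ge0$ means $r_{\varphi\varphi}\le r(1+2q^2)$, so

$$h_{\varphi\varphi}\le M:=Ct. \tag{8}$$

*Step 2: the width controls the slope.* Let $m=|h_\varphi(\varphi)|>0$. Move downhill from $\varphi$ through the angle $m/(2M)$. By Eq. (8), the downhill slope stays at least $m/2$. The average of $|h|$ over this interval is therefore at least $m^2/(16M)$.

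Thus $h_\varphi^2\le16Mh^*$, where $h^*$ is the uncentered Hardy-Littlewood maximal function. The maximal inequality $\|h^*\|_j\le C_j\|h\|_j$, valid for $j>1$ [15], gives

$$\|q\|_{2j}^2\le C\|h\|_j/t,\qquad j=2,4. \tag{9}$$

Part (a) follows from

$$G\le(l/\bar r)\|h_\varphi\|_2\le Cl(W/t)^{1/2}\asymp Wl/\xi .$$

*Step 3: roughening requires slope.* Multiply Eq. (3) by $h$, average, and integrate by parts. Since $\bar h=0$ and $\partial_\varphi(h/r)=\bar rq/r$,

$$WW_t=v\,\overline{h\left(\sqrt{1+q^2}-1\right)}+\left(1-\bar r\,\overline{r^{-1}}\right)+\overline{(\bar r/r)\,q\arctan q}.$$

The middle term is nonpositive by Jensen's inequality. The other two sum to at most $C(W+1)\|q\|_4^2$. Hence $W_t\le C\|q\|_4^2$ for large $t$.

Choose $A$ so that $W(At_1)\ge2W(t_1)$ for all large $t_1$. Integration over $[t_1,At_1]$ produces a time in this interval at which $\|q\|_4^2\ge cW/t$.

The kurtosis bound and Eq. (9) give $\|q\|_8^2\le CW/t$. Hölder's inequality $\|q\|_4\le\|q\|_2^{1/3}\|q\|_8^{2/3}$ then gives $\|q\|_2^2\ge cW/t$ at the same time.

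For $y>0$, Eq. (8) applied in the downhill direction gives

$$y|h_\varphi(\varphi)|\le|h(\varphi+y)-h(\varphi)|+|h(\varphi-y)-h(\varphi)|+My^2/2 .$$

Taking $L^2$ norms with $y=l/\bar r$, we obtain

$$2G\ge cl(W/t)^{1/2}-Cl^2/t .$$

This proves (b). ∎

To read off the exponents, suppose that the front obeys the dynamic scaling form of Ref. [3],

$$G(l,t)\asymp t^\beta\min\left\{1,\ (l/t^{1/z})^{\alpha_{loc}}\right\},\qquad1\le l\le\bar r, \tag{10}$$

with $z>1$ and $\alpha_{loc}>0$. Part (a) at $l=t^{1/z}$ gives $1/z\ge(1+\beta)/2$, that is, $\alpha+z\le2$. With bounded kurtosis, part (b) at $l=c\xi$ gives the reverse inequality. Parts (a) and (b) at $l=1$ then give $\alpha_{loc}=1$. Hence

$$z=\frac2{1+\beta},\qquad\alpha=\frac{2\beta}{1+\beta},\qquad\alpha_{loc}=1. \tag{11}$$

The identity $\alpha+z=2$ is familiar from KPZ scaling theory [2]. Here it follows from Eq. (1) itself.

We next show that every point of the line (11) occurs. Two ingredients of the construction are borrowed. The barrier $U$ below adapts the Cole-Hopf subsolution used for travelling graphs by Monneau, Roquejoffre and Roussier-Michon [16]. The limiting envelope of parabolas is the Poisson process of Weibull type studied in Burgers turbulence [17, 18].

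**Theorem 4.** *Fix a uniform forcing and $\beta\in(0,1)$. Put $R=\int_0^tv$ and $\xi_R=R^{(1+\beta)/2}$. For almost every realization of the Poisson process defined in the proof, there is a smooth global solution with the following properties as $t\to\infty$.*

*(a) The distribution of $(r-R)/R^\beta$ over $\varphi$ converges, with its first four moments, to the law*

$$P(H>y)=\exp\left(-c_\beta y^{1/(2\beta)}\right),\qquad c_\beta=\sqrt2\,\mathrm B\!\left(\tfrac12,\tfrac{1+\beta}{2\beta}\right),$$

*where $y\ge0$ and $\mathrm B$ is the beta function. In particular,*

$$W/R^\beta\to c_\beta^{-2\beta}\left[\Gamma(1+4\beta)-\Gamma(1+2\beta)^2\right]^{1/2}. \tag{12}$$

*(b) $G(u\xi_R,t)/R^\beta\to g(u)$ for every $u>0$, where $g$ is deterministic and $g(\infty)^2=2\operatorname{Var}H$. As $u\to0$, the ratios $g(u)/u$ and $[4g(u)^2-g(2u)^2]/u^3$ have finite positive limits.*

*Proof. Step 1: barriers.* Let $p=(1-\beta)/(2\beta)$. Take a Poisson process $(\varphi_i,E_i)$ on the circle times $(0,\infty)$, with intensity $d\varphi\,d(E^p)$. Almost surely, the $\varphi_i$ are dense, $\sum_ie^{-E_i/4}<\infty$, and $O(R^p)$ points have $E_i\le4R$.

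With $\nu_i=(\cos\varphi_i,\sin\varphi_i)$, define

$$\mathcal P(R)=\{x:\ x\cdot\nu_i-E_i\le R\ \text{ for all }i\},$$

$$U(x)=2\log\sum_ie^{(x\cdot\nu_i-E_i)/2},\qquad\mathcal Q(R)=\{U\le R\}\subset\mathcal P(R).$$

The gradient of $U$ is a weighted mean of the $\nu_i$, and its Hessian is half their weighted covariance matrix. Thus $U$ is strictly convex, $|\nabla U|<1$, and

$$\Delta U=\tfrac12\left(1-|\nabla U|^2\right)\le1-|\nabla U| .$$

For $R>U(0)$, the boundary of $\mathcal Q(R(t))$ has velocity $v/|\nabla U|$ and curvature $\kappa\le\Delta U/|\nabla U|\le1/|\nabla U|-1$. Since $v\ge1$, its velocity is at least $v+\kappa$. Each line $x\cdot\nu_i=R(t)+E_i$ moves exactly by Eq. (2).

*Step 2: existence.* Choose $t_0\ge0$ with $R(t_0)\ge U(0)+1$. Start from $\mathcal Q(R(N))$ at time $N>t_0$ and solve Eq. (3) backward in time, the direction in which it is parabolic. Convexity is preserved by the maximum principle, because $\kappa_\tau=\kappa_{ss}+\kappa^2(v+\kappa)$. The comparison principle gives

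$$\mathcal Q(R(t))\subset K_t\subset\mathcal P(R(t)). \tag{13}$$

For $t\ge t_0$, the inner set contains the unit disc and the outer set is bounded. Together with convexity, this bounds $r$, $1/r$ and $q$ on bounded time intervals, uniformly in $N$.

The reversed equation is thus uniformly parabolic with bounded gradient. For such quasilinear equations the solution can be continued, and all its derivatives obey interior bounds [19]. Each solution therefore reaches $t_0$. As $N\to\infty$, a subsequence converges to a smooth global solution satisfying Eq. (13).

*Step 3: the barriers are close.* By density of the $\varphi_i$, we have $|x|\le2R$ on $\mathcal P(R)$ for large $R$. Put $L=(2p+1)\log R$ and let $x\in\mathcal P(R-L)$. Splitting the sum at $E_i=4R$ gives, for large $R$,

$$e^{U(x)/2}\le CR^pe^{(R-L)/2}+\sum_ie^{-E_i/4}\le e^{R/2}.$$

Hence $(1-L/R)\mathcal P(R)\subset\mathcal P(R-L)\subset\mathcal Q(R)$. It follows that $r$ differs by $O(\log R)$ from the radial function of $\mathcal P(R)$.

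That radial function is $\min_i(R+E_i)/\cos y_i$, where $y_i$ is the angular distance from $\varphi$ to $\varphi_i$ and only $y_i<\pi/2$ is allowed. Compare it with

$$H_R(\varphi)=\min_i\left(E_i+Ry_i^2/2\right).$$

By density, both minima are attained at $y_i=o(1)$, uniformly in $\varphi$. For small $y$ we have $(R+E)/\cos y-R=(E+Ry^2/2)(1+O(y^2))$. Thus, uniformly in $\varphi$,

$$r-R=(1+o(1))H_R+O(\log R). \tag{14}$$

*Step 4: self-averaging.* Set $x=R\varphi/\xi_R$ and $w=E/R^\beta$. The points become a Poisson process of intensity $dx\,d(w^p)$ on a circle of length $\Lambda=2\pi R^{(1-\beta)/2}$. In these variables,

$$R^{-\beta}H_R=\min_i\left[w_i+(x-x_i)^2/2\right].$$

Let $H(x)$ be the stationary process given by this formula on the whole line. The Poisson void probability gives

$$P(H(0)>y)=\exp\left[-\int(y-x^2/2)_+^p\,dx\right]=\exp\left(-c_\beta y^{p+1/2}\right).$$

This is the law in (a), since $p+1/2=1/(2\beta)$.

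Truncate the profile on the circle at the height $Y=\Lambda^{1/20}$. Divide the circle into intervals of length between $1/2$ and $1$. The truncation has no effect if each interval contains a point with $w_i\le Y-1/2$. This condition fails with probability smaller than any power of $1/\Lambda$.

The truncated value at $x$ depends only on points within distance $\sqrt{2Y}$. Fix $u$ and a function $\Phi$ of the values at $x$ and $x+u$. Let $\Phi$ be either bounded and Lipschitz, or a polynomial of degree at most four. For the truncated profile, the spatial average of $\Phi$ has mean tending to $\mathbb E\,\Phi(H(0),H(u))$. Its variance is $O(Y^{17/2}/\Lambda)=O(\Lambda^{-1/2})$.

Chebyshev's inequality and the Borel-Cantelli lemma give almost sure convergence along $R_k=k^{8/(1-\beta)}$. We apply this to rational $u$ and to a countable set of $\Phi$ containing the monomials and determining weak convergence. For $R_k\le R\le R_{k+1}$,

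$$H_{R_k}\le H_R\le(R_{k+1}/R_k)H_{R_k}.$$

With Eq. (14), this gives $\|r-R-H_{R_k}\|_4=o(R^\beta)$ and proves (a).

Theorem 3(a) now applies to this solution. It shows that changing $l$ by $\Delta l$ changes $G/R^\beta$ by at most $C|\Delta l|/\xi_R$. The convergence in (b) follows for all $u$ and all times, with

$$g(u)^2=\mathbb E\,[H(u)-H(0)]^2 .$$

*Step 5: the scaling function.* Truncation at a fixed height shows that $H(0)$ and $H(u)$ decorrelate as $u\to\infty$. This gives $g(\infty)$.

On a bounded interval only finitely many parabolas contribute to $H$. Moreover, $H'^2\le2H$, so $H'$ has all moments. Therefore $g(u)^2/u^2\to\mathbb E\,H'(0)^2\in(0,\infty)$.

Let $b_j$ be the corners of $H$, and let $J_j>0$ be the drops in slope there. Stationarity gives

$$4g(u)^2-g(2u)^2=\mathbb E\,[H(u)-2H(0)+H(-u)]^2=\mathbb E\Big[\sum_jJ_j(u-|b_j|)_+\Big]^2-u^4 .$$

The diagonal terms equal $\frac23u^3\,\mathbb E\sum_{b_j\in[0,1]}J_j^2$. The off-diagonal terms are at most

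$$u^3\,\mathbb E\sum_{b_j\in[0,1]}\ \sum_{0<|b_k-b_j|<2u}J_jJ_k .$$

The sum of the $J_j$ over $[-1,2]$ is $3+H'(-1)-H'(2)$. It is square integrable and has mean three. Hence the diagonal coefficient is finite and positive, and the off-diagonal terms are $o(u^3)$ by dominated convergence. ∎

If $S(k)\,dk$ denotes the spectral measure of $H$, then

$$4g(u)^2-g(2u)^2=16\int\sin^4(ku/2)\,S(k)\,dk .$$

For $0<\alpha_s<2$, a tail $S(k)\sim k^{-(2\alpha_s+1)}$ corresponds to the law $u^{2\alpha_s}$. In this integrated sense, Theorem 4 gives $\alpha_s=3/2$. Since $\alpha<1$, the exponents $\alpha$, $\alpha_{loc}$ and $\alpha_s$ are all different. These solutions belong to the faceted anomalous class of Ref. [3], and they meet the criterion $\alpha\ne\alpha_{loc}\ne\alpha_s$ used in Ref. [4].

For the value $\beta=1/2$ reported there, the constructed fronts have exponentially distributed heights and

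$$W\sim\frac{\sqrt2}{\pi}R^{1/2},\qquad\alpha=\frac23,\qquad z=\frac43,\qquad\alpha_{loc}=1,\qquad\alpha_s=\frac32 .$$

The pair $\beta\approx0.5$, $\alpha\approx1.1$ would give $\alpha+z\approx3.3$. Theorem 3(a) excludes it as the long-time scaling of any uniformly forced front, with no assumption on the kurtosis.

Restoring units multiplies the amplitude in Eq. (12) by $(\gamma/v_0)^{1-\beta}$ and changes no exponent. In these solutions $\beta$ is set by the disorder, through $\beta=1/(2p+1)$.

## Conclusion

We have obtained a bound on the concavities of a front with negative surface tension that holds for bounded noise and every initial shape. Under uniform forcing, every front that persists is convex. The scaling exponents $(\beta,\alpha,z,\alpha_{loc})$ of such fronts, for $0<\beta<1$ and bounded kurtosis, are exactly those on the line (11). Anomalous roughening therefore does occur in this model. It occurs as a continuous family, and the family does not depend on the surface tension.

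The results have two limits. First, Theorems 2–4 require uniform forcing. Some restriction on the noise is needed for statements about every realization, since any front with small curvature and nearly constant speed solves Eq. (2) for some small $\zeta$. Second, Eq. (1) is backward parabolic, and we do not claim that the solutions of Theorem 4 attract nearby initial data. The simulations of Ref. [4] involve spatial noise, an anisotropic term, a discretization and a merging rule, and we have not determined the exponents of that numerical scheme.

## References

[1] F. Family and T. Vicsek, J. Phys. A **18**, L75 (1985).

[2] A.-L. Barabási and H. E. Stanley, *Fractal Concepts in Surface Growth* (Cambridge University Press, 1995).

[3] J. J. Ramasco, J. M. López and M. A. Rodríguez, Phys. Rev. Lett. **84**, 2199 (2000).

[4] Y.-J. Chen, Y. Nagamine, T. Yamaguchi and K. Yoshikawa, *Anomalous roughening of curvature-driven growth with a variable interface window*, arXiv:1208.4460.

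[5] C. Escudero, *Stochastic growth equations on growing domains*, arXiv:0901.2733.

[6] S. N. Santalla, J. Rodríguez-Laguna and R. Cuerno, *The circular Kardar-Parisi-Zhang equation as an inflating, self-avoiding ring polymer*, arXiv:1312.7696.

[7] I. S. S. Carrasco and T. J. Oliveira, arXiv:1810.11292 and arXiv:2206.10282.

[8] P. Daskalopoulos, R. Hamilton and N. Sesum, J. Differential Geom. **84**, 455 (2010).

[9] Y. Zhang, C. Olson, I. Khan and S. Angenent, *Nonconvex ancient solutions to curve shortening flow*, arXiv:2204.05253.

[10] J. Charyyev, *A compact non-convex ancient curve shortening flow*, arXiv:2204.05978.

[11] G. Huisken, Asian J. Math. **2**, 127 (1998).

[12] B. Andrews and P. Bryan, J. Reine Angew. Math. **653**, 179 (2011).

[13] F. Dittberner, *Curve flows with a global forcing term*, arXiv:1809.08643; see also arXiv:2205.13466.

[14] J. H. von Brecht, S. G. McCalla and E. H. Kim, *Fronts under arrest II: analytical foundations*, arXiv:2311.01633.

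[15] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970), Ch. I.

[16] R. Monneau, J.-M. Roquejoffre and V. Roussier-Michon, *Travelling graphs for the forced mean curvature motion in an arbitrary space dimension*, arXiv:1107.0896.

[17] D. Bernard and K. Gawędzki, *Scaling and exotic regimes in decaying Burgers turbulence*, arXiv:chao-dyn/9805002.

[18] *Burgers dynamics for Poisson point process initial conditions of the Weibull class*, arXiv:2512.09813.

[19] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasilinear Equations of Parabolic Type* (American Mathematical Society, 1968), Chs. IV–VI.
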